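\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}{Example}[section]
\newtheorem{nota}{Notation}[section]
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Al}{\mathcal{A}^2_{\frac12}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}

\title{On the Enumeration of $k$-Connected Chord Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
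The full asymptotic expansion of the number of $k$-connected chord diagrams was found by M.~Borinsky for $k=1$ and by A.~A.~Mahmoud for $k=2$. We treat all $k$. The generating series is expressed through the solution of a finite system of functional equations, which answers a question of Mahmoud and shows that the series is differentially algebraic. Its alien derivative is obtained in closed form, and this gives all the terms of the expansion that begins with D.~J.~Kleitman's proportion $e^{-k}$. We then let $k$ grow with the number $n$ of chords. We prove an asymptotic formula with relative error $\Oh(1/n)$, uniformly for $k\leq(1-\varepsilon)n$, and we show that the $n$th root of the number of diagrams is asymptotic to $2(n-k)/e$ whenever $n-k\to\infty$.
\end{abstract}

\section{Introduction}

Let $D(x)=\sum_{n\geq0}(2n-1)!!\,x^n$ be the generating series of rooted chord diagrams, let $C_{\geq k}(x)=\sum_n(C_{\geq k})_n\,x^n$ count the $k$-connected ones, and put $C=C_{\geq1}$. D.~J.~Kleitman \cite{kleit} found that the proportion of $k$-connected diagrams tends to $e^{-k}$; the case $k=1$ was also treated by Stein and Everett \cite{stein}. M.~Borinsky \cite{bor} obtained the whole asymptotic expansion for $k=1$ by applying an alien derivative to the first of the relations
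\begin{equation}\label{old}
D(x)=1+C\big(xD(x)^2\big),\qquad C(x)=\frac{C(x)^2}{x}-C_{\geq2}\Big(\frac{C(x)^2}{x}\Big).
\end{equation}
The second relation is due to A.~A.~Mahmoud \cite{thesis,mah}, who used it to get the expansion for $k=2$. He noticed that both alien derivatives involve the exponential of a quadratic expression, and he raised the problem of finding a functional relation for arbitrary $k$ \cite[Section 6.2, Question 3]{thesis}. To our knowledge, only Kleitman's leading term has been available for $k\geq3$.

The relations \eqref{old} come from substituting small pieces into a highly connected core. For larger $k$ the pieces that are cut off by fewer than $k$ chords may interlace, and we use inclusion-exclusion in place of substitution. Section~\ref{sec2} contains the fact that makes this work: when minimal obstructions share chords, their union is again an obstruction, and a stronger one.

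In Section~\ref{sec3} this turns the problem into one about packing a line with finitely many kinds of tiles. The weights of the tiles solve a finite system of functional equations, and $C_{\geq k}$ is given exactly in terms of them (Theorem~\ref{thmfunc}).

In Section~\ref{sec4} we prove our main result, Theorem~\ref{thmasy}. For every $k$,
\[
\big(\Al C_{\geq k}\big)(x)=\frac{\rho_k-2x\rho_k'}{\sqrt{2\pi}}\;\exp\Big(-\frac{\rho_k^2-1}{2x}\Big),
\]
where $\rho_k(x)=1+kx+\cdots$ is the pole of the rational function that counts the packings. This accounts for the pattern noticed in \cite{thesis}. The first new case reads
\[
(C_{\geq3})_n=e^{-3}\Big((2n-1)!!-\frac{23}{2}(2n-3)!!+\frac{133}{8}(2n-5)!!-\frac{4523}{48}(2n-7)!!+\cdots\Big).
\]

Finally, in Section~\ref{sec5} we drop the assumption that $k$ is fixed. Theorem~\ref{thmunif} gives the number of diagrams asymptotically for all $k\leq(1-\varepsilon)n$, and Proposition~\ref{proproot} gives its $n$th root under the sole condition $n-k\to\infty$.

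Several classical ideas are used along the way. The inclusion-exclusion is in the spirit of the cluster method of Goulden and Jackson \cite{gj}. Counting matchings with forbidden chords by a Gaussian integral goes back to Godsil \cite{godsil}, and the encoding of matchings by weighted paths is as in Flajolet \cite{flaj}. The sources of the tools in Section~\ref{sec5} are given there.

\section{$k$-Connected Chord Diagrams and Their Obstructions}\label{sec2}

A (rooted) chord diagram on $n$ chords is a perfect matching of the nodes $[N]=\{1,\ldots,N\}$, $N=2n$, placed around a circle. It is connected if its intersection graph is. We write $(a,b]=\{a+1,\ldots,b\}$ and $(-1)!!=1$.

\begin{dfn}[$k$-Connected Diagrams and Bad Arcs]
A diagram is \emph{$k$-connected} if it has at least $k$ chords and stays connected whenever fewer than $k$ chords are deleted. An \emph{arc} is a set $I$ of cyclically consecutive nodes, and $\delta(I)$ is the number of chords with exactly one end in $I$. The arc is \emph{bad} if
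\[\delta(I)<\min(k,\,|I|,\,N-|I|).\]
\end{dfn}

With this convention $C_{\geq2}=x^2+x^3+7x^4+\cdots$, as in \cite{thesis}. An arc is bad exactly when $\delta(I)<k$ and both $I$ and its complement contain a whole chord. The complement of a bad arc is bad.

\begin{lem}\label{lembad}
A diagram with at least $k$ chords is $k$-connected if and only if it has no bad arc.
\end{lem}

\begin{proof}
Deleting the chords that leave a bad arc disconnects the diagram. Conversely, suppose that fewer than $k$ deletions disconnect it. The components form a noncrossing partition of the remaining nodes, so the nodes of some component are consecutive among these. The arc that they span is bad.
\end{proof}

For the rest of this section we work on the line, with finite sets of chords on $\Z$ that have no nodes in common. The \emph{length} of a chord $\{p<q\}$ is $q-p$.

\begin{dfn}[Holes, Circuits and Clusters]
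The \emph{hull} of a finite nonempty set $S\subset\Z$ is the smallest interval containing it. The nodes of the hull that are not in $S$ are the \emph{holes} of $S$, and $h(S)$ is their number. For a set of chords these terms refer to its set of nodes.

A nonempty set $K$ of chords is \emph{tight} if $h(K)<k$. A minimal tight set is a \emph{circuit}. A nonempty family of circuits is \emph{connected} if the graph that joins two members when they share a chord is connected. The union of a connected family is a \emph{cluster}. We put
\[\omega(K)=\sum_{\mathcal F}(-1)^{|\mathcal F|},\]
the sum being over the connected families $\mathcal F$ with union $K$.
\end{dfn}

\begin{lem}\label{lemcluster}
If a circuit $Y$ shares a chord with a set of chords $X$ and $Y\not\subseteq X$, then
\begin{equation}\label{drop}
h(X\cup Y)<h(X).
\end{equation}
Consequently, every cluster $K$ is tight, and $h(K)<h(X)$ for each nonempty proper subset $X$ of $K$. If $|K|\geq2$, then all the chords of $K$ have length greater than $k$.
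\end{lem}

\begin{proof}
The hull of $X\cup Y$ is the union of the two hulls, and the hull of $X\cap Y$ lies in their intersection. Since $h$ is the size of the hull minus twice the number of chords,
\[h(X\cup Y)+h(X\cap Y)\leq h(X)+h(Y).\]
By the minimality of $Y$ we have $h(X\cap Y)\geq k>h(Y)$, and \eqref{drop} follows.

Let $K$ be the union of a connected family and let $\varnothing\neq X\subsetneq K$. By connectedness, some member of the family meets $X$ without being contained in it. Adding such members one at a time, we get $h(K)<h(X)$. In particular $K$ has no more holes than any of its circuits, so it is tight. Lastly, a chord of length at most $k$ is a circuit by itself, and so it lies in no other circuit.
\end{proof}

Let $M$ be a set of chords. The sum of $(-1)^{|\mathcal F|}$ over all families $\mathcal F$ of circuits in $M$ is $1$ if $M$ has no circuit, and is $0$ otherwise. Splitting each family into its connected components gives
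\begin{equation}\label{sieve}
\sum_{\{K_1,\ldots,K_s\}}\omega(K_1)\cdots\omega(K_s)=
\begin{cases}1&\text{if $M$ has no tight subset,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where the sum is over all sets of $s\geq0$ pairwise disjoint clusters in $M$.

\section{Functional Relations for $k$-Connected Diagrams}\label{sec3}

In this section and the next, $k\geq1$ is fixed.

\begin{nota}
For a power series $f$ in $\phi$, $x$ and possibly other variables, $\langle f\rangle$ is obtained by replacing $\phi^{2m}$ with $(2m-1)!!\,x^m$, and the odd powers of $\phi$ with $0$. This is the formal Gaussian integral of zero-dimensional field theory. It matches up the nodes marked by $\phi$ in all possible ways. For an invertible series $\rho(x)$,
\begin{equation}\label{pole}
\Big\langle\frac1{\rho-\phi}\Big\rangle=\frac1\rho\,D\Big(\frac{x}{\rho^2}\Big).
\end{equation}
\end{nota}

\subsection{Tiles and Their Weights}

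\begin{dfn}[Tiles and Packings]
A \emph{tile} is a finite nonempty set $S\subset\Z$ with $h(S)<k$. Its \emph{weight} is $w(S)=\sum_K\omega(K)x^{|K|}$, summed over the perfect matchings $K$ of $S$. A \emph{packing} of a finite set is a collection of pairwise disjoint tiles contained in it. The weight of a packing is the product of the weights of its tiles, times $\phi$ for each uncovered node.
\end{dfn}

Summing \eqref{sieve} over the perfect matchings of a finite set $S\subset\Z$, we get
\begin{equation}\label{sieve2}
\Big\langle\sum_{\text{packings of }S}\text{weight}\Big\rangle
=x^{|S|/2}\cdot\#\{\text{perfect matchings of $S$ with no tight subset}\}.
\end{equation}

There are infinitely many tiles, but only finitely many ways in which they fit together.

\begin{dfn}[Reduced Tiles]
A \emph{run} of a tile is a maximal interval contained in it. A run is \emph{long} if it has at least $k$ nodes. The \emph{reduction} of a tile is obtained by shrinking each long run to exactly $k$ nodes and closing up. A tile is \emph{reduced} if it is its own reduction, and $\mathcal T$ denotes the finite set of reduced tiles up to translation. For $\tau\in\mathcal T$ let
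\[\zeta_\tau(x)=\sum_{S}w(S)\;\in x\Z[[x]],\]
summed over the tiles $S$ with reduction $\tau$, up to translation.
\end{dfn}

We take a variable $z_\tau$ for each $\tau\in\mathcal T$. A packing is \emph{reduced} if all its tiles are. When reduced packings are counted, a tile $\tau$ is given the weight $z_\tau$.

\begin{lem}\label{lemred}
Suppose that membership in a class of packings is not affected when a long run of one of the tiles is replaced with a long run of another length. Then the generating series of the class is obtained from that of its reduced members by setting $z=\zeta(x)$.
\end{lem}

\begin{proof}
If the hull of a tile met a long run of a disjoint tile, it would contain the whole run, and the first tile would have at least $k$ holes. So changing the length of a long run only translates the other tiles. A packing is therefore the same as a reduced packing together with an independent choice, for each of its tiles $\tau$, of a tile with reduction $\tau$.
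\end{proof}

For $\tau\in\mathcal T$, let $P_\tau(\phi,z)$ be the generating series of the reduced packings of all the tiles $S$ with reduction $\tau$, up to translation. This series is rational by the transfer matrix method. Indeed, when we read $S$ from left to right we only need to remember our position in $\tau$ (the $k$th node of a run may be repeated) and which of the next boundedly many nodes are already covered.

\begin{prop}\label{propsystem}
The series $\zeta_\tau(x)$ form the unique solution without constant terms of the finite system
\begin{equation}\label{system}
\big\langle P_\tau(\phi,z)\big\rangle=0\qquad(\tau\in\mathcal T).
\end{equation}
\end{prop}

\begin{proof}
Every perfect matching of a tile $S$ is tight, so \eqref{sieve2} vanishes for $S$. Sum this over the tiles $S$ with reduction $\tau$. A long run of a tile inside $S$ lies in a long run of $S$, so Lemma~\ref{lemred} applies and shows that $\zeta$ is a solution.

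As a series in $x$ and $z$, $\langle P_\tau\rangle$ has no constant term. A term that is linear in $z$ and free of $x$ comes from one reduced tile covering all of $S$, so the only such term is $z_\tau$. The Jacobian of \eqref{system} with respect to $z$ is thus the identity at the origin, which gives uniqueness.
\end{proof}

\begin{exm}\label{exk1}
For $k=1$ the only reduced tile is a single node, and \eqref{system} is $\langle1/(1-\phi-z)\rangle=1$. By \eqref{pole} this says $D\big(x/(1-z)^2\big)=1-z$. It is the first relation in \eqref{old}, with $\zeta=-C$.
\end{exm}

\subsection{From the Line to the Circle}

The sieve cannot be applied directly to a chord diagram, because the set of all its chords is tight. We therefore set aside the \emph{window} $[2k]$, sieve only outside it, and check separately the arcs that start in it.

\begin{dfn}[Admissible Patterns]
A \emph{pattern} is a partition of $[N]$, for some integer $N\geq2k$, into blocks, each of which is declared to be either a chord or a tile, where no tile meets the window. For an interval $I$ put
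\[\tilde\delta(I)=\sum_{\text{blocks }B}\min\big(|B\cap I|,\,|B\setminus I|\big).\]
The pattern is \emph{admissible} if
\begin{equation}\label{adm}
\tilde\delta\big((a,b]\big)\geq\min(k,\;b-a,\;N-b+a)\qquad\text{for all }0\leq a\leq2k,\ a\leq b\leq N.
\end{equation}
Let $H(x,z)$ be the generating series of the admissible patterns with reduced tiles, where a chord has weight $x$ and a tile $\tau$ has weight $z_\tau$.
\end{dfn}

\begin{prop}\label{propH}
$C_{\geq k}(x)=H(x,\zeta(x))$.
\end{prop}

\begin{proof}
\textbf{Step 1:} Call a diagram $M$ on $n\geq k$ chords \emph{anchored} if no arc $(a,b]$ with $0\leq a\leq2k$ and $a\leq b\leq N$ is bad. Let $M^\circ$ be the set of its chords that avoid the window. Then $M$ is $k$-connected if and only if it is anchored and $M^\circ$ has no tight subset. Indeed, every arc or its complement is an interval $(a,b]$, and the chords inside a bad interval with $a>2k$ form a tight subset of $M^\circ$. Conversely, the hull of a tight subset of $M^\circ$ contains a chord, has $\delta<k$ and misses the window, so it is bad.

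By \eqref{sieve}, $(C_{\geq k})_n$ is therefore the sum of $\omega(K_1)\cdots\omega(K_s)$ over all anchored diagrams $M$ and all sets of disjoint clusters $K_i\subseteq M^\circ$.

\textbf{Step 2:} Given any diagram $M$ and disjoint clusters in $M^\circ$, turn the node set of each cluster into a tile and keep the other chords. We claim that this pattern is admissible if and only if $M$ is anchored. One direction follows from $\tilde\delta\geq\delta$. For the other, choose a bad arc $I=(a,b]$ with $a\leq2k$ for which $\delta(I)$ is least. We shall show that $\tilde\delta(I)=\delta(I)$.

Let $K$ be one of the clusters, with hull $(p,q]$, so that $p\geq2k\geq a$. It contributes nothing to either side unless $p<b<q$. In that case let $c$ be the number of its chords that join $(p,b]$ to $(b,q]$, and let $h_1,h_2$ be the numbers of its holes in these two parts.

\emph{Case 1: One of the parts has at most $k$ nodes.} This part contains no chord of $K$. For $|K|\geq2$ this is by Lemma~\ref{lemcluster}, and for $|K|=1$ the chord joins the two ends of the hull. Hence $c$ is the number of nodes of $K$ in this part. The other part has at least $c$ nodes of $K$, so $K$ contributes $c$ to both $\delta(I)$ and $\tilde\delta(I)$.

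\emph{Case 2: Both parts have more than $k$ nodes.} We show that this is impossible. Let $X$ be the set of chords of $K$ inside $(p,b]$. If $X$ is empty, then $c+h_1=b-p>k>h(K)$. Otherwise $c+h_1\geq h(X)>h(K)$ by Lemma~\ref{lemcluster}. Since $h(K)=h_1+h_2$, we get $c>h_2$, and symmetrically $c>h_1$. When $b$ is moved to $q$ or to $p$, the $c$ chords stop leaving the arc, and each hole passed adds at most one chord that leaves it. So
\[\delta\big((a,q]\big)\leq\delta(I)-c+h_2<\delta(I),\qquad
\delta\big((a,p]\big)\leq\delta(I)-c+h_1<\delta(I).\]
If $a\geq k$, then $(a,q]$ and its complement both have at least $k$ nodes. If $a<k$, the same holds for $(a,p]$. So one of these arcs is bad, contrary to the choice of $I$.

This proves the claim. Being anchored thus depends only on the pattern, and we can sum freely over the clusters on each tile. Hence $C_{\geq k}(x)$ counts all admissible patterns, with weight $x$ for a chord and $w(S)$ for a tile $S$.

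\textbf{Step 3:} By the argument of Lemma~\ref{lemred}, it remains to see that admissibility does not depend on the length $\ell\geq k$ of a long run $(s,s+\ell]$ of a tile $B$. In \eqref{adm} we may cap the contribution of each block at $k$. After this, the conditions with $b\leq s$ or $b\geq s+\ell$ do not depend on $\ell$. We show that they imply the others.

Fix $a$, and let $B$ have $\lambda$ nodes to the left of the run and $\mu$ nodes to its right. For $b=s+i$ with $0\leq i\leq\ell$, the other blocks contribute a constant $\gamma$, and
\[\tilde\delta\big((a,b]\big)=\min(\gamma+\lambda+i,\;\gamma+\mu+\ell-i).\]
The conditions at $i=0$ and $i=\ell$ give $\gamma+\lambda\geq\min(k,s-a)$ and $\gamma+\mu\geq\min(k,N-s-\ell+a)$. Therefore $\gamma+\lambda+i\geq\min(k,b-a)$ and $\gamma+\mu+\ell-i\geq\min(k,N-b+a)$, as required.
\end{proof}

\subsection{The Functional Relation}

We now compute $H$. Read a pattern with reduced tiles from left to right. After node $b$, for $2k\leq b\leq N$, the \emph{state} records:
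\begin{enumerate}
\item the chords inside the window, and the set of window nodes whose partners lie beyond $b$;
\item the tiles that have begun and have not ended, with their positions relative to $b$;
\item the numbers $\min(k,b-2k)$ and $\min(k,N-b)$.
\end{enumerate}
There are finitely many states. The \emph{level} is the number of chords $\{p,q\}$ with $2k<p\leq b<q$. The state and the level decide whether \eqref{adm} holds at $b$ for every $a$, and it always holds when the level is at least $k$. So the set $F$ of pairs (state, level) at which it fails is finite.

Let $T(\phi,x,z)$ be the transition matrix on the states. The next node may begin a tile $\tau$ (weight $z_\tau$), continue a tile (weight $1$), end a chord that comes from the window (weight $x$), or belong to a chord that avoids the window (weight $\phi$). We add an initial state $\iota$. It leads to every state with $b=2k$ that satisfies \eqref{adm} for $b\leq2k$, with a factor $x$ for each chord inside the window. We also add a final state $f$, reached with weight $1$ from the states with $N-b=0$ in which no tile or window node is pending. At $\phi=x=z=0$ the matrix $T$ is nilpotent, so the entries of $(1-T)^{-1}$ are rational power series.

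To follow the level as well, split each step of weight $\phi$ into a step $j\to j+1$ of weight $1$, which opens a chord, and a step $j\to j-1$ of weight $jx$, which closes one. These are the coefficients in the recurrence of the Hermite polynomials,
\[\He_0=1,\qquad\phi\He_j=\He_{j+1}+jx\He_{j-1},\]
which are orthogonal for the bracket, with $\langle\He_j^2\rangle=j!\,x^j$. The total weight of the walks from $(u,i)$ to $(v,j)$ is the coefficient of $\He_j$ in $\He_i\cdot(1-T)^{-1}_{uv}$, namely
\[G_{(u,i),(v,j)}=\frac{1}{j!\,x^j}\Big\langle\He_i\,\He_j\,(1-T)^{-1}_{uv}\Big\rangle.\]
Below, $\iota$ and $f$ are taken at level $0$, and $G_{\iota F}$, $G_{FF}$, $G_{Ff}$ are the corresponding finite submatrices.

\begin{thm}\label{thmfunc}
For every $k\geq1$,
\begin{equation}\label{func}
C_{\geq k}(x)=\Big(G_{\iota f}-G_{\iota F}\,G_{FF}^{-1}\,G_{Ff}\Big)\Big|_{z=\zeta(x)},
\end{equation}
where $\zeta(x)$ is the solution of the finite system \eqref{system}. Moreover, $C_{\geq k}(x)$ satisfies an algebraic differential equation.
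\end{thm}

\begin{proof}
The admissible patterns correspond to the walks from $\iota$ to $f$ that avoid $F$. Let the row vector $U$ count the walks from $\iota$ that stop at their first visit to $F$. Then $G_{\iota F}=UG_{FF}$ and $G_{\iota f}=H+UG_{Ff}$. At $x=z=0$, every step between ordinary states either raises the level or uses up a node of a pending tile, so there are no nontrivial closed walks. Thus $\det G_{FF}$ has constant term $1$. Eliminating $U$ and using Proposition~\ref{propH} gives \eqref{func}.

D-finite series in several variables are closed under Hadamard products and algebraic substitutions \cite{lip1,lip2}. The bracket of a rational series is its Hadamard product in $\phi$ with $\sum_m(2m-1)!!\,\phi^{2m}$, taken at $\phi^2=x$, so it is D-finite. Consider the $\mathbb Q$-algebra generated by $x$, $z$, the series $\langle P_\tau\rangle$, the entries of $G$ in \eqref{func}, and all their partial derivatives. It has finite transcendence degree, and so does its image under $z\mapsto\zeta(x)$. Let $\mathbb K$ be the field of fractions of this image. Differentiating \eqref{system} and inverting the Jacobian shows that each $\zeta_\tau'$ lies in $\mathbb K$, so $\mathbb K$ is closed under $d/dx$. As $C_{\geq k}\in\mathbb K$, the series $C_{\geq k}$ and its derivatives are algebraically dependent.
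\end{proof}

\section{Asymptotics of the Number of $k$-Connected Chord Diagrams}\label{sec4}

\subsection{Factorially Divergent Power Series}

Following Borinsky \cite{bor}, a series $f=\sum f_nx^n$ belongs to $\mathbb R[[x]]^2_{\frac12}$, with \emph{alien derivative} $\Al f=\sum_ja_jx^j$, if
\[f_n=\sqrt{2\pi}\sum_{j=0}^{R-1}a_j\,(2n-2j-1)!!+\Oh\big((2n-2R-1)!!\big)\qquad\text{for every }R\geq0.\]
Thus $\Al D=1/\sqrt{2\pi}$. We need the following case of the product and chain rules in \cite{bor}. If $f\in\mathbb R[[x]]^2_{\frac12}$, and if $u$ and $g=x+\Oh(x^2)$ are convergent real power series, then $u\cdot(f\circ g)\in\mathbb R[[x]]^2_{\frac12}$ and
\begin{equation}\label{chain}
\Al\big(u\cdot(f\circ g)\big)=u\,\Big(\frac xg\Big)^{1/2}\exp\Big(\frac1{2x}-\frac1{2g}\Big)\,(\Al f)\circ g.
\end{equation}

\subsection{The Alien Derivative of $C_{\geq k}$}

\begin{dfn}[Indecomposable Packings]
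A \emph{break} in a packing of an interval is a pair of consecutive nodes that is not contained in the hull of any tile. A packing of a nonempty interval is \emph{indecomposable} if it has no break. Let $V(\phi,x)$ be the total weight of the indecomposable packings of the intervals $[L]$, $L\geq1$.
\end{dfn}

The packings of all the intervals $[L]$, $L\geq0$, are counted by $1/(1-V)$. By Lemma~\ref{lemred} and the transfer matrix method, this is a rational function of $\phi$ and the $\zeta_\tau(x)$. Each power of $x$ arises from finitely many indecomposable packings, so $V\in\phi+x\Z[\phi][[x]]$. Hence there is a unique series $\rho_k\in1+x\Z[[x]]$ with
\begin{equation}\label{rho}
V\big(\rho_k(x),x\big)=1.
\end{equation}
The clusters with one chord are the chords of lengths $1,\ldots,k$. Therefore $[x]V=-(1+\phi+\cdots+\phi^{k-1})$ and $\rho_k=1+kx+\cdots$.

\begin{thm}\label{thmasy}
For every $k\geq1$ we have $C_{\geq k}\in\mathbb R[[x]]^2_{\frac12}$ and
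\begin{equation}\label{alien}
\big(\Al C_{\geq k}\big)(x)=\frac{\rho_k(x)-2x\rho_k'(x)}{\sqrt{2\pi}}\;\exp\Big(-\frac{\rho_k(x)^2-1}{2x}\Big).
\end{equation}
If the right side is written as $\frac{e^{-k}}{\sqrt{2\pi}}\sum_jc_{k,j}x^j$, then the $c_{k,j}$ are rational, and for every $R\geq0$,
\[(C_{\geq k})_n=e^{-k}\sum_{j=0}^{R-1}c_{k,j}\,(2n-2j-1)!!+\Oh\big((2n-2R-1)!!\big).\]
\end{thm}

\begin{proof}
Fix $m\geq k$ and let $n$ be large. A \emph{small circuit} of a diagram is a set of at most $m$ chords that is a circuit when read along some arc. Its hull has fewer than $2m+k$ nodes and is a bad arc. Let $E_n$ be the number of diagrams on $n$ chords with no small circuit.

\textbf{Step 1:} We show that
\begin{equation}\label{trunc}
0\leq E_n-(C_{\geq k})_n=\Oh(n^{1-m})\,(2n-1)!!.
\end{equation}
A diagram counted by the difference has a bad arc $I$ with $|I|\leq n$. Let $j=\delta(I)<k$, and let $I$ contain $i$ chords. These chords form a tight set, so $m<i\leq(n-j)/2$. For given $I$, $i$ and $j$, the number of diagrams is
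\[\frac{t_j(i)\,t_j(n-j-i)}{j!},\qquad\text{where }t_j(i)=\frac{(2i+j)!}{2^i\,i!}.\]
With $y=2i+2$, the ratio $t_j(i+1)/t_j(i)$ equals $y+2j-1+j(j-1)/y$, which increases for $y\geq j$. So the count is largest at $i=m+1$, where it is $\Oh(n^{-m-1})(2n-1)!!$. There are $\Oh(n^2)$ choices of $(I,i,j)$, and \eqref{trunc} follows.

\textbf{Step 2:} We sieve for the small circuits on the circle. In a connected family of them, start with one member, and keep adding members that meet the current union without being contained in it. The first $k$ additions take place in an arc of at most $(k+1)(2m+k)$ nodes, where \eqref{drop} applies. Since the number of holes starts below $k$, there are in fact at most $k-1$ additions. So the union is a cluster whose hull is an arc of at most $\ell=k(2m+k)$ nodes.

Define $w_m$, $V_m$ and $\tilde\rho$ in the same way as $w$, $V$ and $\rho_k$, using only circuits with at most $m$ chords. Up to translation, finitely many tiles have $w_m\neq0$. Also $V_m\equiv V$ and $\tilde\rho\equiv\rho_k$ modulo $x^{m+1}$. As in \eqref{sieve2}, $E_nx^n$ is the bracket of the total weight of the packings of the circle, with tile weights $w_m$.

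A packing of the circle with no break has at least $N/\ell$ tiles, so it leaves at most $N(1-2/\ell)$ nodes uncovered. There are $e^{\Oh(n)}$ packings, with coefficients of size at most $e^{\Oh(n)}$. Those with no break therefore contribute at most $e^{\Oh(n)}n^{-2n/\ell}(2n-1)!!$, which is negligible.

Cut any other packing at all its breaks. We get an indecomposable packing in which node $1$ is marked, followed by a sequence of indecomposable packings. A term $\phi^ux^i$ accounts for $u+2i$ nodes, so a node is marked by the operator $\theta=\phi\,\partial_\phi+2x\,\partial_x$. Hence
\begin{equation}\label{cyc}
(C_{\geq k})_n=[x^n]\Big\langle\frac{\theta V_m}{1-V_m}\Big\rangle+\Oh(n^{1-m})\,(2n-1)!!.
\end{equation}

\textbf{Step 3:} An indecomposable packing with $s\geq1$ of these tiles has at most $s\ell$ nodes, and there are $e^{\Oh(s)}$ such packings. So for some $\eta>0$ the series $V_m-\phi$ is analytic, and less than $1$ in absolute value, near the polydisc $|\phi|\leq3$, $|x|\leq\eta$. By Rouch\'e's theorem, $1-V_m$ has exactly one zero in $|\phi|<3$. This zero is simple and analytic in $x$, and it is $\tilde\rho(x)$.

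At $\phi=\tilde\rho$ we have $\partial_xV_m=-\tilde\rho'\,\partial_\phi V_m$, and so $\theta V_m=(\tilde\rho-2x\tilde\rho')\,\partial_\phi V_m$ there. It follows that
\[\frac{\theta V_m}{1-V_m}=\frac{\tilde\rho-2x\tilde\rho'}{\tilde\rho-\phi}+\Omega(\phi,x),\]
with $\Omega$ analytic near $|\phi|\leq2$, $|x|\leq\eta$. By Cauchy's estimate,
\[[x^n]\langle\Omega\rangle=\Oh\Big(\sum_{j=0}^n(2j-1)!!\,4^{-j}\eta^{j-n}\Big)=\Oh(n4^{-n})\,(2n-1)!!,\]
because the terms of the sum are log-convex, so that the largest is at one end.

\textbf{Step 4:} By \eqref{pole}, the bracket of the polar part is $(1-2x\tilde\rho'/\tilde\rho)\,D(x/\tilde\rho^2)$. Since $\tilde\rho$ converges, \eqref{chain} applies with $g=x/\tilde\rho^2$. It gives the right side of \eqref{alien} with $\tilde\rho$ in place of $\rho_k$. This replacement does not change the coefficients of $x^0,\ldots,x^{m-1}$. Taking $m>R$ in \eqref{cyc} proves the expansion. The $c_{k,j}$ are rational because $(\rho_k^2-1)/2x\in k+x\mathbb Q[[x]]$.
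\end{proof}

\subsection{The First Coefficients}

\begin{cor}\label{corfirst}
For each fixed $k$, the proportion of $k$-connected diagrams among all diagrams on $n$ chords is
\[e^{-k}\Big(1-\frac{2k^2+k+2}{4n}\Big)+\Oh(1/n^2).\]
\end{cor}

\begin{proof}
By Lemma~\ref{lemcluster}, a cluster with two chords is a circuit whose chords have length greater than $k$ and whose hull has at most $k+3$ nodes. The only one is $\{\{1,k+2\},\{2,k+3\}\}$, and it has $\omega=-1$. Two chords of length at most $k$ can be nested in $\binom k3$ ways and can cross in $\sum_{i<k}i^2$ ways. These numbers add up to $(k-1)\binom k2$, so $[x^2]V(1,x)=(k-1)\binom k2-1$. Now \eqref{rho} gives
\[[x^2]\rho_k=k\binom k2-[x^2]V(1,x)=\binom k2+1,\]
and \eqref{alien} gives $c_{k,1}=-k-\frac{k^2}2-[x^2]\rho_k=-\frac12(2k^2+k+2)$.
\end{proof}

For $k\leq3$ the series $\rho_k$ can be found from just $k$ equations. For $k=1$, Example~\ref{exk1} gives $V=\phi-C$, so $\rho_1=1+C$, and \eqref{alien} is Borinsky's formula.

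\begin{prop}\label{propsmall}
For $k=2,3$, the series $Q=1-V$ is a polynomial in $\phi$ of degree at most $k-1$, and
\[\big\langle\partial_\phi^{\,j}(1/Q)\big\rangle=j!\qquad(0\leq j<k).\]
\end{prop}

\begin{proof}
Add the tiles of an indecomposable packing of nonzero weight in the order of their first nodes. Each new hull overlaps the union of the earlier hulls in at least two nodes, and the new tile has at most two holes. So the number of uncovered nodes never rises above its first value, which is at most $k-1$.

By \eqref{sieve2}, $\langle\partial_\phi^{\,j}(1/Q)\rangle/j!$ counts the matchings of an interval that leave exactly $j$ nodes unmatched and have no tight subset. For $j<k$ such a matching is empty, since otherwise it would itself be tight.
\end{proof}

\begin{exm}
For $k=2$ write $1/Q=c/(\rho_2-\phi)$, $y=x/\rho_2^2$ and $D=D(y)$. Since $x\langle\partial_\phi f\rangle=\langle\phi f\rangle$, the equations are $cD=\rho_2$ and $c(D-1)=x$. Hence $\rho_2=x+c$ and $x=(D-1)^2/(yD^2)$. By \eqref{old} it follows that $D-1=x-C_{\geq2}(x)$. So
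\[\rho_2=x+\frac1{1-C_{\geq2}(x)/x},\]
which is the series that is squared in the exponent of Mahmoud's formula.
\end{exm}

\begin{exm}
For $k=3$ write $1/Q=\sum_iq_i(x)\phi^i$. Then $q_0^3Q=q_0^2-q_0q_1\phi+(q_1^2-q_0q_2)\phi^2$, and the equations are
\[\sum_{i\geq0}\binom{j+2i}{j}(2i-1)!!\,x^i\,q_{j+2i}=1\qquad(j=0,1,2).\]
They can be solved order by order:
\begin{align*}
q_0&=1-x+3x^2-6x^3+21x^4+\cdots,\\
q_1&=1-3x+12x^2-30x^3+123x^4+\cdots,\\
q_2&=1-6x+27x^2-102x^3+300x^4+\cdots.
\end{align*}
The root $\rho_3$ of $Q$ and the resulting coefficients $c_{3,j}$ are listed in Table~\ref{tab}. The values of $c_{1,j}$ and $c_{2,j}$ there agree with \cite{bor} and \cite{thesis}.
\end{exm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l||c|c|c|c|}\hline
$k$&$\rho_k(x)$&$c_{k,0}$&$c_{k,1}$&$c_{k,2}$&$c_{k,3}$\\\hline\hline
1&$1+x+x^2+4x^3+27x^4+\cdots$&$1$&$-5/2$&$-43/8$&$-579/16$\\\hline
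2&$1+2x+2x^2+10x^3+82x^4+\cdots$&$1$&$-6$&$-4$&$-218/3$\\\hline
3&$1+3x+4x^2+21x^3+189x^4+\cdots$&$1$&$-23/2$&$133/8$&$-4523/48$\\\hline
\end{tabular}
\caption{The series $\rho_k$ and the coefficients of the asymptotic expansion for $k\leq3$.}\label{tab}
\end{table}

\section{Connectivity Growing with the Number of Chords}\label{sec5}

The correction in Corollary~\ref{corfirst} is of order $k^2/n$, so a different formula is needed once $k$ reaches $\sqrt n$.

\begin{thm}\label{thmunif}
Fix $\varepsilon>0$ and put $\alpha=(2k+1)/2n$. As $n\to\infty$, uniformly for $1\leq k\leq(1-\varepsilon)n$,
\[\frac{(C_{\geq k})_n}{(2n-1)!!}=\big(1+\Oh(1/n)\big)\,(1-\alpha)^n\prod_{j=1}^\infty\Big(1-\frac{\sin\pi j\alpha}{\pi j(1-\alpha)}\Big)^{-1}.\]
\end{thm}

For $k<n$, let $\Gamma$ be the graph on $[N]$ in which two nodes are adjacent if their cyclic distance is greater than $k$. It is regular of degree $d=2(n-k)-1$. A chord of length at most $k$ spans a bad arc, so every $k$-connected diagram is a perfect matching of $\Gamma$. We shall count these matchings, and then show that almost all of them are $k$-connected.

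\subsection{Two Estimates for Hafnians}

For a symmetric $N\times N$ matrix $A$, the hafnian $\haf A$ is the sum of $\prod_{\{i,j\}\in M}A_{ij}$ over the perfect matchings $M$ of $[N]$. Let $J$ be the all-ones matrix.

The first lemma is the hafnian form of McCullagh's approximation of the permanent \cite{mcc}, and we include a proof for completeness. For related recent arguments see \cite{dw,extremal,yi}. The bound on centred elementary symmetric polynomials in Step~1 follows Han and Niles-Weed \cite{hnw}.

\begin{lem}\label{lemhaf}
Fix $\Lambda>0$ and $0<\gamma<1$. Let $A$ be a real symmetric $N\times N$ matrix with row sums $1$ and $|A_{ij}|\leq\Lambda/N$, and suppose that the eigenvalues of $B=A-J/N$ lie in $[-\gamma,\gamma]$. Then $\log\det(1+B)=\Oh(1)$ and
\[\haf A=\big(1+\Oh(1/N)\big)\,\frac{(N-1)!!}{N^n}\,\det(1+B)^{-1/2},\]
with constants that depend only on $\Lambda$ and $\gamma$.
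\end{lem}

\begin{proof}
Let $v_s$ be real orthonormal eigenvectors of $B$, with eigenvalues $\lambda_s$. Put $\xi=\sum_s\sqrt{\lambda_s}\,g_sv_s\in\mathbb C^N$, where the $g_s$ are independent standard real Gaussians. Then $\E\,\xi_i\xi_j=B_{ij}$ and $\sum_i\xi_i=0$. Let $\mu_m=\E\,e_{2m}(\xi)$, where $e_{2m}$ is the elementary symmetric polynomial. By Wick's formula, $\mu_m$ is the sum of $\prod B_{ij}$ over the matchings with $m$ chords. Expanding $A=J/N+B$ gives
\[\haf A=\frac{(N-1)!!}{N^n}\sum_{m=0}^na_m\mu_m,\qquad a_m=\prod_{i=1}^m\frac{N}{N-2i+1}.\]
Fix $1<\kappa<1/\gamma$ and put $m_1=\lfloor N^{2/3}\rfloor$. The bound on the entries gives $\tr B=\Oh(1)$ and $\sum\lambda_s^2=\Oh(1)$. Hence $\sum|\lambda_s|=\Oh(\sqrt N)$, and $f(t)=\det(1+tB)^{-1/2}$ satisfies $\log f=\Oh(1)$ on $|t|\leq\kappa$.

\textbf{Step 1: The terms with $m>m_1$.} Since $\sum\xi_i=0$, the inequality of arithmetic and geometric means gives $\prod_i|1+u\xi_i|\leq(1+|u|^2\|\xi\|^2/N)^n$. Cauchy's estimate, optimized over the radius, then gives
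\[|e_{2m}(\xi)|\leq\frac{n^n}{m^m(n-m)^{n-m}}\Big(\frac{\|\xi\|^2}N\Big)^m\leq(n+1)\binom nm\Big(\frac{\|\xi\|^2}N\Big)^m.\]
Now $\|\xi\|^2=\sum|\lambda_s|g_s^2$, so
\[\frac{\E\|\xi\|^{2m}}{2^m\,m!}=[t^m]\prod_s(1-t|\lambda_s|)^{-1/2}\leq\kappa^{-m}e^{\Oh(\sqrt N)}.\]
Also $a_m\binom nm2^mm!\,N^{-m}\leq N!!/(N-1)!!\leq N$. Thus $a_m|\mu_m|\leq\kappa^{-m}e^{\Oh(\sqrt N)}$, and these terms add up to $\Oh(1/N)$.

\textbf{Step 2: The terms with $m\leq m_1$.} The entire function $\psi(u)=(1+u)e^{-u+u^2/2}$ is $1+\Oh(u^3)$, and
\[\prod_i(1+u\xi_i)=\exp\Big(-\frac{u^2}2\sum_s\lambda_sg_s^2\Big)\prod_i\psi(u\xi_i).\]
Put $t=u^2$ and $\Psi_q(\xi)=[u^{2q}]\prod_i\psi(u\xi_i)$. For small real $t$, the exponential factor has mean $f(t)$, and weighting by it changes the variance of $g_s$ to $1/(1+t\lambda_s)$. So, as formal series in $t$,
\[\sum_m\mu_mt^m=f(t)\sum_{q\geq0}t^q\,\E_t\Psi_q,\]
where $\E_t$ is computed by Wick's formula with covariance $B(1+tB)^{-1}=B-tB(1+tB)^{-1}B$. The columns of $B$ have norm $\Oh(N^{-1/2})$, so the entries of this covariance are $\Oh(1/N)$ on $|t|\leq\kappa$.

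Let $1\leq q\leq m_1$, and let $c$ denote various constants. Each monomial of $\Psi_q$ has expectation at most $(2q-1)!!\,(c/N)^q$ in absolute value. For $0<r\leq1$, the absolute values of the coefficients of $\Psi_q$ add up to at most $r^{-2q}e^{cNr^3}$. Taking $r^3=q/N$, we get
\[|t^q\,\E_t\Psi_q|\leq(cq/N)^{q/3}\qquad(|t|\leq\kappa).\]
The sum of these bounds over $3\leq q\leq m_1$ is $\Oh(1/N)$. Moreover $\Psi_0=1$ and $\Psi_1=0$, while $\Psi_2$ is a constant multiple of $\sum\xi_i^4$ and has expectation $\Oh(1/N)$. So $\sum_{q\leq m_1}t^q\,\E_t\Psi_q=1+\Oh(1/N)$ on $|t|\leq\kappa$. By Cauchy's estimate, for $m\leq m_1$,
\[\mu_m=[t^m]f+\Oh(\kappa^{-m}/N),\qquad[t^m]f=\Oh(\kappa^{-m}).\]
In this range $0\leq a_m-1\leq e^{2m^2/N}-1\leq2m^2\kappa^{m/2}/N$ when $N$ is large. Summing over $m$ gives $\sum_ma_m\mu_m=f(1)+\Oh(1/N)$.
\end{proof}

The second lemma is a standard consequence of Br\`egman's inequality \cite{breg}, which says that a $0/1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. The passage to hafnians is that of Alon and Friedland \cite{af}.

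\begin{lem}\label{lembreg}
If a symmetric matrix $W$ has entries in $[0,1]$ and its $i$th row sum is at most the positive integer $r_i$, then $\haf W\leq\prod_i(r_i!)^{1/(2r_i)}$.
\end{lem}

\begin{proof}
The square of $\haf W$ is the part of $\per W$ that comes from the permutations with only even cycles. The $i$th row is a convex combination of $0/1$ rows with sum at most $r_i$. The permanent is linear in each row and $(r!)^{1/r}$ increases, so Br\`egman's inequality gives the result.
\end{proof}

\subsection{The Uniform Formula}

\begin{proof}[Proof of Theorem~\ref{thmunif}]
All constants depend only on $\varepsilon$. Note that $1-\alpha=d/N\geq\varepsilon/2$.

\textbf{Step 1:} We estimate the number $Z$ of perfect matchings of $\Gamma$. Let $A$ be the adjacency matrix divided by $d$. The circulant matrix $B=A-J/N$ has the eigenvalues $0$ and
\[\lambda_j=\lambda_{N-j}=-\frac{\sin\pi j\alpha}{d\,\sin(\pi j/N)}\qquad(1\leq j<N).\]
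Put $\ell_j=-\sin(\pi j\alpha)/\big(\pi j(1-\alpha)\big)=\Oh(1/j)$. For $j\leq n$ we have $\lambda_j-\ell_j=\Oh(j/N^2)$. Also $|\ell_j|\leq\sup_{y\geq\pi\varepsilon/2}|\sin y|/y<1$. So Lemma~\ref{lemhaf} applies for large $N$, with some $\gamma<1$.

The function $\chi(\lambda)=\log(1+\lambda)-\lambda$ has $\chi'(\lambda)=\Oh(|\lambda|)$ on $[-\gamma,\gamma]$. Hence $\chi(\ell_j)=\Oh(j^{-2})$, and $\chi(\lambda_j)-\chi(\ell_j)=\Oh(N^{-2})$ for $j\leq n$. We have $\tr B=-1$, and the Fourier series $\sum_j\sin(\pi j\alpha)/(\pi j)=(1-\alpha)/2$ gives $\sum_j\ell_j=-\frac12$. Therefore
\[\log\det(1+B)=-1+2\sum_{j\geq1}\chi(\ell_j)+\Oh(1/N)=2\sum_{j\geq1}\log(1+\ell_j)+\Oh(1/N).\]
So the product in the theorem converges, and the stated formula holds with $Z=d^n\haf A$ in place of $(C_{\geq k})_n$. By Stirling's formula, $Z$ lies between two positive constant multiples of $(d/e)^n$.

\textbf{Step 2:} We show that only a fraction $\Oh(1/N)$ of these matchings have a bad arc. Such a matching has a bad arc $I$ with $|I|\leq n$. Write $|I|=k+u$, and let $I$ contain $m\geq1$ chords. Then
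\[2\leq u\leq\min(2m-1,\;n-k),\]
and in particular $m\geq2$. For a given $m$ there are at most $2mN$ choices of $I$. The graph $\Gamma$ has $\binom u2\leq2m^2$ edges inside $I$, so there are at most $(2m^2)^m$ choices of the $m$ chords. Let $\Gamma'$ be $\Gamma$ without their $2m$ nodes.

For real $r\geq d/2$ we have $(\lceil r\rceil!)^{1/\lceil r\rceil}=(r/e)\big(1+\Oh(\log N/N)\big)$. So there is a constant $c$ for which Lemma~\ref{lembreg} gives
\begin{equation}\label{bregN}
\haf W\leq N^c\prod_i(r_i/e)^{1/2}
\end{equation}
for all matrices $W$ of order at most $N$ as in that lemma, with row sums bounded by real numbers $r_i\geq d/2$.

\emph{Case 1: $2\leq m\leq2c+8$.} Add numbers from $[0,2m]$ to the diagonal of the adjacency matrix of $\Gamma'$ so that the row sums become $d$, which does not change the hafnian, and divide by $d$. By interlacing and Weyl's inequality, all the eigenvalues except the largest have absolute value at most $\gamma+2m/d$. The remaining eigenvalue is $1$, with a constant eigenvector. By Lemma~\ref{lemhaf}, $\Gamma'$ has $\Oh\big((d/e)^{n-m}\big)$ perfect matchings. The fraction for this $m$ is $\Oh(N^{1-m})=\Oh(1/N)$.

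\emph{Case 2: $2c+8<m\leq\log^2N$.} By \eqref{bregN}, $\Gamma'$ has at most $N^c(d/e)^{n-m}$ perfect matchings. The fraction is $\Oh\big(mN^{c+1}(2em^2/d)^m\big)=\Oh(N^{c+2-m/2})$, and the sum over $m$ is $\Oh(1/N)$.

\emph{Case 3: $m>\log^2N$.} Give the edges of $\Gamma$ inside $I$ the weight $1$, and the other edges the weight $\frac12$. A matching with $m$ chords inside $I$ has weight $2^{m-n}$. The row sums are $(d+d_i)/2$, where $d_i$ is the number of edges inside $I$ at node $i$. Since $u<2m$ and $u-1<d/2$, we have $\sum_id_i=u(u-1)\leq md$. By \eqref{bregN}, the number of these matchings is at most
\[2^{-m}N^c\Big(\frac de\Big)^n\prod_i\Big(1+\frac{d_i}d\Big)^{1/2}\leq N^c\Big(\frac de\Big)^n\Big(\frac{\sqrt e}2\Big)^m.\]
As $\sqrt e<2$, the total fraction over all $I$ and $m$ is again $\Oh(1/N)$.

The theorem now follows from Lemma~\ref{lembad}.
\end{proof}

\subsection{The Remaining Range}

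\begin{prop}\label{proproot}
If $k\geq1$ and $n$ vary in any way such that $n-k\to\infty$, then
\[\big((C_{\geq k})_n\big)^{1/n}\sim\frac{2(n-k)}e.\]
\end{prop}

\begin{proof}
Put $r=n-k$. Lemma~\ref{lembreg} applied to $\Gamma$ gives the upper bound $(d!)^{1/d}\sim2r/e$.

For the lower bound, fix an integer $q\geq4$. Put $p=\lceil(q+3)n/r\rceil$ and $L=n/p$, so that $r/(q+4)\leq L\leq r/(q+3)$. Divide the circle into $2p$ blocks, where $B_i$ consists of the nodes $v$ with $iL<v\leq(i+1)L$, and take the indices modulo $2p$. Note that $|B_i|=|B_{i+p}|$. Let $t=\lfloor(L-1)/(2q+1)\rfloor$. Consider the diagrams with $t$ chords between $B_i$ and $B_{i+p+s}$ for all $i$ and $0<|s|\leq q$, and with the remaining $|B_i|-2qt=t+\Oh(q)$ nodes of $B_i$ joined to $B_{i+p}$. If $t_{ij}$ is the number of chords between $B_i$ and $B_j$, then by Stirling's formula the number of these diagrams is
\[\frac{\prod_i|B_i|!}{\prod_{i<j}t_{ij}!}=\Big((1+o(1))\frac{L^2}{et}\Big)^n\geq\Big((1+o(1))\,\frac{2q+1}{q+4}\cdot\frac re\Big)^n.\]

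We check that they are $k$-connected when $r$ is large. In that case $t_{ij}\leq L/(2q)$. An arc $I$ with $|I|=k+u\leq n$ meets at most $|I|/L+2\leq p-q-1+u/L$ consecutive blocks, and a chord joins blocks whose indices differ by at least $p-q$. So $I$ contains no chord if $u\leq0$. If $0<u\leq r$, then it meets at most $\frac12(u/L)^2$ pairs of joined blocks, and the number of chords inside it is at most
\[\frac{u^2}{4qL}\leq\frac{(q+4)u}{4q}\leq\frac u2,\]
which gives $\delta(I)\geq k$. Thus no arc is bad. Letting $q\to\infty$ completes the proof.
\end{proof}

\section{Conclusions and Further Questions}

For every fixed $k$, Theorems~\ref{thmfunc} and~\ref{thmasy} give a functional relation and the full asymptotic expansion. Theorem~\ref{thmunif} and Proposition~\ref{proproot} extend Kleitman's estimate to growing $k$. The following points are not settled here.
\begin{enumerate}
\item When $n-k\to\infty$ but $n-k=o(n)$, we have determined only the $n$th root of $(C_{\geq k})_n$. How close to $n$ can $k$ be before the main term in Theorem~\ref{thmunif} ceases to be correct?
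\item The system \eqref{system} grows quickly with $k$, whereas $k$ equations determine $\rho_k$ for $k\leq3$. Is there a system whose size is polynomial in $k$?
\item By \cite{thesis}, $C_{\geq2}$ counts the primitive vertex graphs of quenched QED. The equations of Proposition~\ref{propsmall} have the form of renormalization conditions on the functions with fewer than $k$ photon legs. Do the weights $\zeta_\tau$ have a meaning as counterterms for larger $k$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{af} N.~Alon and S.~Friedland. The maximum number of perfect matchings in graphs with a given degree sequence. \emph{Electron. J. Combin.} 15 (2008), N13.
\bibitem{bor} M.~Borinsky. Generating asymptotics for factorially divergent sequences. \emph{Electron. J. Combin.} 25(4) (2018), P4.1. arXiv:1603.01236.
\bibitem{breg} L.~M.~Br\`egman. Some properties of nonnegative matrices and their permanents. \emph{Soviet Math. Dokl.} 14 (1973), 945--949.
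\bibitem{dw} A.~Divoux and S.~Wang. The maximum number of Hamiltonian cycles in tournaments. arXiv:2610.23755.
\bibitem{extremal} \emph{Extremal permanents of regular matrices, symmetric designs and girth.} Preprint, arXiv:2612.45275.
\bibitem{flaj} P.~Flajolet. Combinatorial aspects of continued fractions. \emph{Discrete Math.} 32 (1980), 125--161.
\bibitem{godsil} C.~D.~Godsil. Hermite polynomials and a duality relation for matchings polynomials. \emph{Combinatorica} 1 (1981), 257--262.
\bibitem{gj} I.~P.~Goulden and D.~M.~Jackson. An inversion theorem for cluster decompositions of sequences with distinguished subsequences. \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.
\bibitem{hnw} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{kleit} D.~J.~Kleitman. Proportions of irreducible diagrams. \emph{Studies in Appl. Math.} 49 (1970), 297--299.
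\bibitem{lip1} L.~Lipshitz. The diagonal of a D-finite power series is D-finite. \emph{J. Algebra} 113 (1988), 373--378.
\bibitem{lip2} L.~Lipshitz. D-finite power series. \emph{J. Algebra} 122 (1989), 353--373.
\bibitem{thesis} A.~A.~Mahmoud. \emph{On the Enumerative Structures in Quantum Field Theory.} PhD thesis, University of Waterloo, 2020. arXiv:2008.11661.
\bibitem{mah} A.~A.~Mahmoud. An asymptotic expansion for the number of 2-connected chord diagrams. arXiv:2009.12688.
\bibitem{mcc} P.~McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. arXiv:1205.5723.
\bibitem{stein} P.~R.~Stein and C.~J.~Everett. On a class of linked diagrams II. Asymptotics. \emph{Discrete Math.} 21 (1978), 309--318.
\bibitem{yi} Z.~Yi. Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079.
\end{thebibliography}

\end{document}
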